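\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The 2D Euler--Poisson system beyond the time $R/\ep^2$]{Long-term regularity of the Euler--Poisson system for electrons in 2D beyond the time $R/\ep^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

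\begin{abstract}
We consider irrotational perturbations of the constant state in the one-fluid Euler--Poisson system on a square torus of side $R$. For data of size $\ep$ in $H^N$, $N\ge15$, Zheng obtained the lifespan $R\ep^{-2}(\log R)^{-O(1)}$. For the same data we obtain the lifespan $R^{4/3-\delta}\ep^{-2}$, with no relation between $R$ and $\ep$. The proof also applies on the plane, where it gives global existence and scattering without spatial weights.

If $\ep$ is below a fixed negative power of $R$, the exponent $4/3$ improves to $3/2$ for every $R$, and to $2$ for $R$ outside a set of finite measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}
The one-fluid Euler--Poisson system models a gas of electrons moving through a fixed uniform background of ions. Take the pressure proportional to the square of the density, and use units in which the Debye length and the plasma frequency equal 1. The density $1+\rho$, velocity $v$ and potential $\phi$ then satisfy
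\begin{equation}\label{EP}
\rho_t+\nabla\cdot((1+\rho)v)=0,\qquad
v_t+(v\cdot\nabla)v+\nabla\rho=\nabla\phi,\qquad
\Delta\phi=\rho.
\end{equation}
A derivation is given in \cite[Section 1]{Zh}. We work on $\T_R=(\R/R\Z)^2$, $R\ge1$, and include the plane by writing $\T_\infty=\R^2$.

\subsection{Conservation laws and normalization}
We always assume that $v$ is curl free and, when $R<\infty$, that $\rho$ and $v$ have mean zero. The flow preserves these conditions, as well as the energy
\[
\mathcal H=\int_{\T_R}(1+\rho)|v|^2+|\nabla\phi|^2+\rho^2.
\]
Let $\Lambda=\sqrt{1-\Delta}$, and let $\Pi=\nabla\Delta^{-1}\nabla\cdot$ be the projection onto gradients. Our unknown is the vector $U=\Lambda\nabla\phi-iv$. Thus $\rho=\Lambda^{-1}\nabla\cdot\Re U$ and $v=-\Im U$, and \eqref{EP} becomes
\begin{equation}\label{Ueq}
(\partial_t+i\Lambda)U=\cN,\qquad
\cN=\Pi\Big(-\Lambda(\rho v)+\frac i2\nabla|v|^2\Big).
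\end{equation}

\subsection{The main theorems}
Fix an integer $N\ge15$ and a number $0<\delta<1/3$. Implicit constants depend only on $N$ and $\delta$. The hypothesis on the data is that of \cite{Zh}:
\begin{equation}\label{data}
\||\nabla|^{-1}\rho_0\|_{H^{N+1}}+\|v_0\|_{H^N}\le\ep.
\end{equation}
It implies $\|U(0)\|_{H^N}\le\ep$.

\begin{theorem}\label{Thm1}
There is $c=c(N,\delta)>0$ such that the following holds whenever \eqref{data} is satisfied with $\ep\le c$.

(i) For every $1\le R<\infty$, the system \eqref{EP} has a unique solution with $U\in C([0,T],H^N)$, where
\[
T=cR^{4/3-\delta}\ep^{-2},
\]
and $\|U(t)\|_{H^N}\lesssim\ep$ on $[0,T]$.

(ii) On $\R^2$ the solution exists and obeys this bound for all $t\ge0$. Moreover $e^{it\Lambda}U(t)$ converges in $H^s$ as $t\to\infty$, for every $s<N$.
\end{theorem}

\begin{theorem}\label{Thm2}
There are $c=c(N,\delta)>0$ and a fixed set $\mathcal X\subset[1,\infty)$, with $|\mathcal X\cap[Y,\infty)|\lesssim Y^{-10}$ for $Y\ge1$, such that the conclusion of Theorem \ref{Thm1} (i) holds with
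\begin{align*}
T&=cR^{3/2-\delta}\ep^{-2} &&\text{if }\ep\le cR^{-22},\\
T&=cR^{2-\delta}\ep^{-2} &&\text{if }\ep\le cR^{-1262}\text{ and }R\notin\mathcal X.
\end{align*}
\end{theorem}

\begin{remark}
(i) The main theorem of \cite{Zh} assumes \eqref{data}, $N\ge15$ and $1\ll R\le\exp(c\ep^{-c})$, and gives $T\approx R\ep^{-2}(\log R)^{-7/2}$. Its second theorem allows all large $R$, but needs weighted data and $N\ge106$, and gives $T\approx R^{10/9-O(1/N)}\ep^{-2/3+O(1/N)}$. Theorem \ref{Thm1} improves both lifespans by a power of $R$.

(ii) The exponent 2 is the limit of our method. We control the energy by a positive quartic integral, and $\|U\|_{L^4}^4\ge R^{-2}\|U\|_{L^2}^4$. We do not claim that any of these lifespans is sharp. The numbers 22 and 1262 have not been optimized.
\end{remark}

\subsection{Previous work on long-term regularity}
For localized data, global solutions were constructed by Guo \cite{Guo} on $\R^3$, and by Ionescu--Pausader \cite{IP} and Li--Wu \cite{LW} on $\R^2$. For unweighted data, Delort--Fang \cite{DF} proved almost global existence for semilinear Klein--Gordon equations with a null condition.

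The closest result on the plane is due to Hou--Yin \cite{HY}. They treat quadratic quasilinear Klein--Gordon equations and point out the application to \eqref{EP}. In 2D they obtain the lifespan $e^{c/\ep^2}$ for unweighted data, and global existence with a weight $(1+|x|)^\alpha$ for any $\alpha>0$. Theorem \ref{Thm1} (ii) removes the weight for \eqref{EP}.

\subsubsection{Periodic solutions}
On a fixed torus, normal forms give the time $\ep^{-2}$ for quadratic Klein--Gordon equations; see Delort--Szeftel \cite{DS} and, in one dimension, Huang--Ifrim--Tataru \cite{HIT}. For generic masses, longer times are known for semilinear equations \cite{De} and for certain quasilinear perturbations of cubic equations \cite{FGI}. Those results do not cover \eqref{EP}. The best bounds for \eqref{EP} with explicit dependence on $R$ that we know of are those of \cite{Zh}.

\subsection{Main ideas of the proof}
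In \cite{Zh} the energy is controlled by $\int\|U\|_{W^{M,\infty}}^2dt$. This integral is estimated separately on each time interval of length $R$, with a logarithmic loss. We replace that step by the following three ingredients.

\begin{itemize}
\item {\bf Localized quartic energy estimates.} We bound the growth of the energy by $\iint|U_{\rm low}|^2|\nabla^NU|^2$. The normal form is due to Shatah \cite{Sh}, and our quasilinear version is a variant of those in \cite{HITW,Zh}. The use of translation invariant bilinear $L^2$ norms in a bootstrap for nonlocalized data follows Ifrim--Tataru \cite{IT}. The notation for multilinear expressions and the frequency envelopes are adapted from Tao \cite{Tao1}.

\item {\bf Reduction to rays.} High frequency energy in a narrow sector moves with nearly constant velocity. We use an energy weight equal to the largest integral of $|U_{\rm low}|^2$ along a future curve with such a velocity. This is a relative of Alinhac's ghost weight \cite{Al} and of the interaction Morawetz functionals in \cite{IT}. It reduces the quasilinear problem to a bound for free waves along Lipschitz curves.

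\item {\bf Cancellation in each periodic image.} At a time separation $L\gtrsim R$, the periodic kernel consists of $O(L^2/R^2)$ Euclidean kernels. Along a ray, each of them is an oscillatory integral operator of norm $O(L^{-1/2+})$. The sum therefore stays bounded up to $L=R^{4/3-}$. The phase is too rough for H\"ormander's theorem \cite{Ho}, so we use an induction on scales modeled on Dyatlov--Jin \cite{DJ}.
\end{itemize}

For Theorem \ref{Thm2} we compare both factors with free waves and count lattice points near conics by the determinant method of Bombieri--Pila \cite{BP}.

\subsection{Organization}
Section \ref{Local} reduces the theorems to three propositions. Section \ref{Lin} contains the linear and multilinear estimates, and Section \ref{Ene} the energy estimates. Sections \ref{AllR} and \ref{Small} complete the proofs of Theorems \ref{Thm1} and \ref{Thm2}.

\section{Local wellposedness and bootstrap propositions}\label{Local}

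\subsection{Local wellposedness}
We quote the following from \cite[Proposition 2.2]{IP} and \cite[Proposition 2.1]{Zh}. It rests on the standard energy method for symmetrizable systems, whose constants are uniform in $1\le R\le\infty$.

\begin{proposition}\label{LWP}
If $U(0)\in H^N$ is sufficiently small in $H^3$, then \eqref{EP} has a unique solution with $U\in C([0,1],H^N)\cap C^1([0,1],H^{N-1})$.
\end{proposition}

\subsection{Bootstrap propositions}
The letters $\lambda,\mu,\nu$ range over $1,2,4,\dots$. Fix a smooth radial cutoff $\varphi$ equal to 1 on $|\xi|\le1$ and supported in $|\xi|\le2$. With $D=-i\nabla$, put $P_{\le\lambda}=\varphi(D/\lambda)$, $P_1=P_{\le1}$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$. For a function $f$ we write $f_\lambda=P_\lambda f$.

From now on $I=[t_0,t_1]$, and $U\in C(I,H^N)$ is a solution with
\begin{equation}\label{boot}
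\sup_{t\in I}\|U(t)\|_{H^N}\le\ep_1,
\end{equation}
where $\ep_1$ is small in terms of $N$ and $\delta$. We write $\|\cdot\|_p$ for the norm of $L^p(\T_R)$, and $L^p_{t,x}$ for $L^p(I\times\T_R)$. Put
\[
\sigma=2\sqrt{1+\rho}-2,\qquad w=(U,\rho,\sigma).
\]
Then $\rho=\sigma+\sigma^2/4$ and $\|w\|_{H^N}\approx\|U\|_{H^N}$.

\begin{definition}
Define nonnegative functions on $I\times\T_R$ by
\[
F_\mu=\mu^{11}|w_\mu|^2+|P_1\Pi(\rho_\mu v)|,\qquad F=\sum_\mu F_\mu,\qquad
e_\lambda=\lambda^{-N}\sum_\nu\min\Big(\frac\nu\lambda,\frac\lambda\nu\Big)\nu^N|w_\nu|.
\]
The bilinear norm of the solution is $\cB=\cB(I)=(\sum_\lambda b_\lambda^2)^{1/2}$, where
\[
b_\lambda=\lambda^N\sup_{y\in\R^2}\|F(t,x+y)^{1/2}e_\lambda(t,x)\|_{L^2_{t,x}}.
\]
\end{definition}

The definition and Young's inequality give
\begin{gather}
|w_\lambda|\le e_\lambda,\qquad
e_{\lambda'}\lesssim(\lambda/\lambda')^{N-1}e_\lambda\ \text{ for }\lambda'\gtrsim\lambda,\qquad
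\sum_\lambda\lambda^{2N}\|e_\lambda\|_2^2\lesssim\|U\|_{H^N}^2,\label{env}\\
\cB^2\lesssim\sum_{\mu,\lambda}\lambda^{2N}\sup_y\iint F_\mu(t,x+y)|w_\lambda(t,x)|^2\,dx\,dt.\label{Bsum}
\end{gather}

\begin{proposition}\label{energy}
There is a functional $\mathcal E$ on small data, with $\mathcal E(U)\approx\|U\|_{H^N}^2$, such that \eqref{boot} implies
\[
|\mathcal E(U(t_1))-\mathcal E(U(t_0))|\lesssim\cB(I)^2.
\]
\end{proposition}

\begin{proposition}\label{boot1}
Assume \eqref{boot}, $1\le R\le\infty$ and $|I|\le R^{4/3-\delta}$. Then $\cB(I)\lesssim\ep_1^2$.
\end{proposition}

\begin{proposition}\label{boot2}
Let $R<\infty$. Suppose either that $(\alpha,p)=(3/2,10)$, or that $(\alpha,p)=(2,630)$ and $R$ is not in the set $\mathcal X$ of Section \ref{Small}. Assume \eqref{boot}, $\ep_1\le R^{-2p-2}$ and $|I|\le R^p$. Then $\cB(I)^2\lesssim R^{p-\alpha+\delta}\ep_1^4$.
\end{proposition}

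\begin{proof}[Proof of Theorem \ref{Thm1}]
Suppose \eqref{boot} holds on $[0,t]$. Cut $[0,t]$ into intervals of length at most $R^{4/3-\delta}$ and add up the increments of $\mathcal E$. Propositions \ref{energy} and \ref{boot1} give
\[
\|U(t)\|_{H^N}^2\le C\ep^2+C(1+tR^{\delta-4/3})\ep_1^4
\]
with $C=C(N,\delta)\ge1$. Take $\ep_1^2=8C\ep^2$. If $c$ is small and $t\le T$, the right side is at most $\ep_1^2/4$. When $R=\infty$ this is true for every $t$. Continuity and Proposition \ref{LWP} give existence and the stated bound. Scattering is proved at the end of Section \ref{AllR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Use Proposition \ref{boot2} in the same way. The factor $1+tR^{\delta-4/3}$ is replaced by $(R^p+t)R^{\delta-\alpha}$, which is $O(c\ep^{-2})$ for $t\le T$.
\end{proof}

\section{Linear dispersive and multilinear paraproduct estimates}\label{Lin}

\subsection{Strichartz estimates}
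We begin with the usual reduction to counting.

\begin{lemma}\label{count}
Let $R<\infty$ and $|I|\le T$. Suppose that for every $P$ and $\tau$, at most $M$ frequencies $\xi$ satisfy
\[
\xi\in\supp\hat f,\qquad P-\xi\in\supp\hat g,\qquad|\Lambda(\xi)+\Lambda(P-\xi)-\tau|\le1/T.
\]
Then $\|e^{-it\Lambda}f\,e^{-it\Lambda}g\|_{L^2_{t,x}}^2\lesssim MTR^{-2}\|f\|_2^2\|g\|_2^2$.
\end{lemma}
\begin{proof}
Majorize $1_I$ by a nonnegative function with integral $O(T)$ and Fourier support in $[-1/T,1/T]$. Apply Plancherel's theorem in $x$. For each output frequency $P$, expand the square and use Schur's test.
\end{proof}

\begin{lemma}\label{L4}
If $|I|\le R^{4/3}$ and $\supp\hat f\subset\{|\xi|\le2\mu\}$, then $\|e^{-it\Lambda}f\|_{L^4_{t,x}}\lesssim\mu^{1/2}\|f\|_2$.
\end{lemma}
\begin{proof}
For $R=\infty$ this is Strichartz's estimate \cite{St}. Otherwise put $T=R^{4/3}$. We show that Lemma \ref{count} applies with $g=f$ and $M\lesssim\mu^2R^{2/3}$, by the classical smoothing argument for the circle problem. We may assume $0<\tau\lesssim\mu$.

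Put $s=\tau^2-|P|^2$. The set $\{\xi:\Lambda(\xi)+\Lambda(P-\xi)\le\tau\}$ has measure zero if $s\le4$. Otherwise it is an ellipse with semiaxes $b=\sqrt{s/4-1}$ and $a=\tau b/\sqrt s$. Its area $\pi\tau(\sqrt s/4-1/\sqrt s)$ has $\tau$-derivative $O(\mu^2)$. The Fourier transform of its indicator is $O(ab(b|x|)^{-3/2})=O(\mu|x|^{-3/2})$.

Mollify, at scale $1/T$, the indicator of the shell between the levels $\tau\pm3/T$. The result equals 1 at all the points to be counted. Poisson summation gives
\[
M\lesssim R^2\Big(\frac{\mu^2}T+\mu\sum_{0\ne x\in(R\Z)^2}|x|^{-3/2}(1+|x|/T)^{-3}\Big)
\lesssim\frac{\mu^2R^2}T+\mu T^{1/2}\lesssim\mu^2R^{2/3}.\qedhere
\]
\end{proof}

\subsection{Dispersive estimates along rays}
Let $\|x\|$ be the distance from $x$ to $(R\Z)^2$, with $\|x\|=|x|$ on the plane. Put $\Omega(x)=(1+\|x\|)^{-2}$. Convolution with $\Omega$ is taken over $\T_R$.

\begin{definition}
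Let $0<\theta\le1/2$. A \emph{$\theta$-ray} with direction $\omega\in S^1$ is a Lipschitz curve $\gamma:I\to\R^2$ such that
\[
|\dot\gamma\cdot\omega-1|\le\theta^2,\qquad|\dot\gamma\cdot\omega^\perp|\le\theta\qquad\text{a.e.}
\]
For a function $H\ge0$ on $I\times\T_R$, let $[H]_\theta$ be the supremum of $\int_IH(t,\gamma(t))\,dt$ over all $\theta$-rays with any direction.
\end{definition}

The next proposition is our main linear estimate.

\begin{proposition}\label{ray}
There is $\kappa=\kappa(\delta)>0$ such that if $|I|\le R^{4/3-\delta}$ and $\supp\hat f\subset\{|\xi|\le2\mu\}$, then
\[
\big[\Omega*|e^{-it\Lambda}f|^2\big]_{\kappa/\mu}\lesssim\mu^5\|f\|_2^2.
\]
\end{proposition}

The proof uses two lemmas. Fix $\Psi\in C_c^\infty((-1,4))$ with $0\le\Psi\le1$ and $\Psi=1$ on $[0,3]$, and let
\[
K(t,x)=\int_{\R^2}e^{i(x\cdot\xi-t\Lambda(\xi))}\Psi(\Lambda(\xi)/\mu)\frac{d\xi}{\Lambda(\xi)}.
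\]

\begin{lemma}\label{kernel}
Let $t>0$.

(i) If $|x|\ge(1-2^{-7}\mu^{-2})t$, then $|K(t,x)|\lesssim\mu^4|x|^{-3}$.

(ii) Otherwise, with $d=\sqrt{t^2-|x|^2}$,
\[
K(t,x)=\frac{2\pi}{id}\Psi\Big(\frac t{\mu d}\Big)e^{-id}+O(\mu^4t^{-2}).
\]
\end{lemma}
\begin{proof}
(i) Rotate so that $x=(|x|,0)$. Put $m=\sqrt{1+\xi_2^2}$ and $\xi_1=m\sinh u$. Then $d\xi/\Lambda=du\,d\xi_2$, and the phase is
\[
\psi(u)=\tfrac12(|x|-t)me^u-\tfrac12(|x|+t)me^{-u},\qquad\psi''=\psi.
\]
On the support we have $(8\mu)^{-1}\le me^{\pm u}\le8\mu$, so $(t-|x|)e^u\le\frac12(t+|x|)e^{-u}$. Hence $\psi'\gtrsim|x|/\mu$ and $|\psi|\le3\psi'$. The amplitude has bounded $u$-derivatives, and its support has measure $O(\mu)$. Three integrations by parts in $u$ prove (i).

(ii) Here $d\ge t/(12\mu)$. Make a Lorentz transformation taking $(t,x)$ to $(d,0)$; it preserves $d\xi/\Lambda$. In polar coordinates,
\[
K=\int_1^\infty e^{-ids}A(s)\,ds,\qquad
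A(s)=\int_0^{2\pi}\Psi\Big(\frac{ts+|x|\sqrt{s^2-1}\cos u}{\mu d}\Big)du.
\]
The last integral is even in $\sqrt{s^2-1}$, so $A$ is smooth up to $s=1$. Its first two derivatives are $O(1)$, because $|x|\le t\le12\mu d$. It vanishes unless $(t-|x|)s\le4\mu d$, which forces $s\lesssim\mu^2$. Two integrations by parts give $K=A(1)e^{-id}/(id)+O(\mu^2d^{-2})$.
\end{proof}

\begin{lemma}\label{rough}
There is $\eta=\eta(\delta)>0$ with the following property. Let $J,J'$ be intervals, let $\beta>0$, and let $\psi:J\times J'\to\R$ be Lipschitz with
\[
|\psi(t,s)-\psi(t',s)-\psi(t,s')+\psi(t',s')-\beta(t-t')(s-s')|\le\eta\beta|t-t'||s-s'|.
\]
Then the operator with kernel $e^{i\psi}$ has $L^2$ norm $\lesssim\beta^{-1/2}(1+\beta|J||J'|)^{\delta/2}$.
\end{lemma}
\begin{proof}
By scaling we may take $\beta=1$. Let $\eta=1/n$, where the integer $n\ge2$ will be chosen last. Fix $f\in L^2(J)$. For an interval $Q\subset J$ with left endpoint $t_Q$, put
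\[
G_Q(s)=\int_Qe^{i(\psi(t,s)-\psi(t_Q,s))}f(t)\,dt,\qquad
E_Q=\int_{J'}|G_Q|^2+|Q|^{-2}|G_Q'|^2\,ds.
\]
We must bound $E_J$. Since $|G_Q|+|Q|^{-1}|G_Q'|\le3\|f\|_{L^1(Q)}$,
\begin{equation}\label{base}
E_Q\le9|Q||J'|\,\|f\|_{L^2(Q)}^2.
\end{equation}

Suppose $|Q||J'|\ge n$. Divide $Q$ into consecutive intervals $Q_0,\dots,Q_{n-1}$ of length $\ell=|Q|/n$. Then
\[
G_Q=\sum_je^{ij\ell s}g_j,\qquad
g_j=e^{i(\psi(t_{Q_j},s)-\psi(t_Q,s)-j\ell s)}G_{Q_j}.
\]
The hypothesis gives $|g_j'|\le|G_{Q_j}'|+\ell|G_{Q_j}|$.

Partition $J'$ into intervals $S$ with lengths between $1/\ell$ and $2/\ell$. On $S$, the function $g_j$ equals its mean plus $\int_Sk(s,s')g_j'(s')\,ds'$, where $|k|\le1$ and $k$ does not depend on $j$. The exponentials $e^{ij\ell s}$ are orthogonal on an interval of length $2\pi/\ell$ containing $S$. Minkowski's inequality therefore gives, with an absolute constant,
\[
\int_S\Big|\sum_je^{ij\ell s}g_j\Big|^2\le C\sum_j\int_S|g_j|^2+\ell^{-2}|g_j'|^2.
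\]
For the derivative we write
\[
|Q|^{-1}G_Q'=\sum_je^{ij\ell s}\,\frac{ij}n\,g_j+\frac1{n\ell}\sum_je^{ij\ell s}g_j'.
\]
The preceding inequality applies to the first sum, and the Cauchy--Schwarz inequality to the second. Summing over $S$, we get $E_Q\le C_0\sum_jE_{Q_j}$ with $C_0$ independent of $n$.

Iterate from $Q=J$ until $|Q||J'|<n$, and then use \eqref{base}. This yields
\[
E_J\le9n(1+|J||J'|)^{\log C_0/\log n}\|f\|_{L^2(J)}^2.
\]
It remains to choose $n$ with $\log C_0\le\delta\log n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ray}]
Put $\theta=\kappa/\mu$ and fix a $\theta$-ray $\gamma$. Let $S(t)=e^{-it\Lambda}(\Psi(\Lambda/\mu)/\Lambda)^{1/2}$. For $J\subset I$ define $A_J:L^2(\T_R)\to L^2(J\times\T_R)$ by
\[
A_Jf(t,y)=\Omega(y)^{1/2}(S(t)f)(\gamma(t)+y).
\]
The function in the proposition is $e^{-it\Lambda}f=S(t)\Lambda^{1/2}f$, so it suffices to prove $\|A_I\|^2\lesssim\mu^4$. The convolution kernel of $S(t)S(s)^*$ is a constant multiple of $\sum_{m\in(R\Z)^2}K(t-s,x+m)$. On the plane only $m=0$ occurs.

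{\bf Step 1: short intervals.} Let $|J|\le R/10$. We claim that for $r\ge1$,
\begin{equation}\label{LE}
\int_J\int_{\|y\|\le r}|(S(t)f)(\gamma(t)+y)|^2\,dy\,dt\lesssim\mu^2r\|f\|_2^2.
\end{equation}
This is trivial if $r\ge R/100$. Otherwise consider the operators $1_{B(\gamma(t),r)}S(t)S(s)^*1_{B(\gamma(s),r)}$, whose norms are at most 1. Suppose $t-s\ge2^{10}\mu^2r$ and $|y|,|y'|\le r$. For small $\kappa$, the point $x=\gamma(t)-\gamma(s)+y-y'$ satisfies
\[
(1-2^{-7}\mu^{-2})(t-s)\le|x|\le R/5.
\]
Lemma \ref{kernel} (i) then applies to every $x+m$, and the norm is $O(r^2\mu^4|t-s|^{-3})$. The $TT^*$ argument and Schur's test in time prove \eqref{LE}.

Summing over dyadic $r$ with the weights $r^{-2}$ gives $\|A_J\|^2\lesssim\mu^2$. This finishes the proof if $|I|\le R/10$, and in particular on the plane.

{\bf Step 2: separated intervals.} Let $|J|=|J'|=L\ge R/20$, with $L\le t-s\le4L$ on $J\times J'$. We claim that
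\begin{equation}\label{far}
\|A_JA_{J'}^*\|\lesssim\mu^4\log(2+R)\,R^{-2}L^{(3+\delta)/2}.
\end{equation}
Since $\int_{\T_R}\Omega\lesssim\log(2+R)$, it suffices to show, uniformly in $y$, that the kernel
\[
\sum_mK(t-s,\gamma(t)-\gamma(s)+y+m)
\]
defines an operator from $L^2(J')$ to $L^2(J)$ of norm $O(\mu^4R^{-2}L^{(3+\delta)/2})$.

Let $a(t,x)=2\pi(id)^{-1}\Psi(t/(\mu d))$ for $|x|<t$, and $a=0$ elsewhere. This function vanishes in the region of Lemma \ref{kernel} (i). So for $t\approx L$,
\[
|K-ae^{-id}|\lesssim\mu^4L^{-2}(1+|x|/L)^{-3}.
\]
After summation in $m$, this error has operator norm $O(\mu^4R^{-2}L)$. Only $O(L^2/R^2)$ values of $m$ contribute to the main term. Fix one of them and put
\[
z(t,s)=(z_0,z_1,z_2)=(t-s,\gamma(t)-\gamma(s)+y+m),
\]
in coordinates where the direction of $\gamma$ is $(1,0)$.

Divide each of $J$ and $J'$ into $n=\lceil\mu^2/\kappa\rceil$ equal parts. Consider one of the resulting blocks, and suppose its image contains a point $z^*$ with $a(z^*)\ne0$. Put $q=z_0-z_1$. At $z^*$ we have $d\gtrsim L/\mu$ and $q\ge d^2/(2z_0)\gtrsim L/\mu^2$. On the block $|z-z^*|\lesssim\kappa L/\mu^2$, so $d$ and $q$ are constant up to factors $1+O(\kappa)$. Moreover
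\[
d^2+z_2^2=q(z_0+z_1)\lesssim\mu^2q^2.
\]
Let $\langle\cdot,\cdot\rangle$ be the Minkowski form with $\langle z,z\rangle=d^2$, and put $X=(1,\dot\gamma(t))$ and $X'=(1,\dot\gamma(s))$. Then
\[
\langle X,z\rangle=q+O(\theta^2L+\theta|z_2|)=q(1+O(\kappa)),\qquad
d^2\langle X,X'\rangle=O(d^2\theta^2)=O(\kappa^2q^2).
\]
The first formula also holds for $X'$. Therefore, almost everywhere on the block,
\[
\partial_t\partial_s\,d(z(t,s))=\frac{\langle X,z\rangle\langle X',z\rangle-d^2\langle X,X'\rangle}{d^3}
=\beta(1+O(\kappa)),\qquad\beta=\frac{q(z^*)^2}{d(z^*)^3}.
\]
All these constants are absolute, and $(\mu L)^{-1}\lesssim\beta\lesssim\mu^3/L$. We now fix $\kappa$ so small that Lemma \ref{rough} applies. As $\beta(L/n)^2\lesssim L$, the kernel $e^{-id}$ has norm $O(\mu^{1/2}L^{(1+\delta)/2})$ on the block.

On a ball around $z^*$ of radius comparable to $L/\mu^2$ we have $|\nabla^ja|\lesssim_j(\mu/L)(\mu^2/L)^j$. Thus, on the image of the block, $a$ is a superposition of plane waves $e^{i\Xi\cdot z}$ with total mass $O(\mu/L)$. Each $e^{i\Xi\cdot z(t,s)}$ is a unimodular function of $t$ times one of $s$. So $ae^{-id}$ has norm $O(\mu^{3/2}L^{(\delta-1)/2})$ on the block. Assembling the blocks costs a factor $n\lesssim\mu^2$, and summing over $m$ proves \eqref{far}.

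{\bf Step 3: summation.} Bisect $I$ repeatedly until the lengths lie in $(R/20,R/10]$. Then $I\times I$ is tiled by squares $J\times J'$ of two kinds. In the first kind, $J$ and $J'$ are equal or adjacent intervals of the last generation. In the second, they are distinct nonadjacent intervals of the same generation with adjacent parents. Each interval occurs in $O(1)$ pairs. Steps 1 and 2 give
\[
\|A_I\|^2\lesssim\mu^2+\mu^4\log(2+R)\,R^{-2}|I|^{(3+\delta)/2}\lesssim\mu^4,
\]
because $(4/3-\delta)(3+\delta)/2<2$.
\end{proof}

\begin{lemma}\label{inhom}
Let $|I|\le R^{4/3-\delta}$ and $(\partial_t+i\Lambda)V=G$, with Fourier supports in $|\xi|\le2\mu$. Then
\[
\mu^{-1/2}\|V\|_{L^4_{t,x}}+\mu^{-5/2}\big[\Omega*|V|^2\big]_{\kappa/\mu}^{1/2}
\lesssim\|V(t_0)\|_2+\mu^{1/2}\|G\|_{L^{4/3}_{t,x}}.
\]
\end{lemma}
\begin{proof}
The dual of Lemma \ref{L4} is
\begin{equation}\label{dual}
\Big\|\int_Ie^{is\Lambda}1_{|D|\le2\mu}G(s)\,ds\Big\|_2\lesssim\mu^{1/2}\|G\|_{L^{4/3}_{t,x}}.
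\end{equation}
Compose it with Lemma \ref{L4}, or with Proposition \ref{ray} for a fixed ray. The Christ--Kiselev lemma \cite{CK}, \cite[Lemma 2.4]{Tao2} states that an integral operator bounded from $L^p(I,X)$ to $L^q(I,Y)$, with $p<q$ and $X,Y$ Banach spaces, stays bounded when its kernel is restricted to $s<t$. The norm grows by a factor depending only on $p$ and $q$. Apply it to Duhamel's formula with $p=4/3$ and $q=4$ or $q=2$.
\end{proof}

\subsection{Multilinear paraproduct estimates}
Regard functions on $\T_R$ as functions on $\R^2$. If $m(\xi,\zeta)$ is the Fourier transform of a finite measure $\check m$ on $\R^4$, put
\[
T_m(f,g)(x)=\int f(x-y)g(x-z)\,d\check m(y,z),\qquad
\|m\|_{(\ell)}=\int(1+\ell|z|)\,d|\check m|(y,z).
\]
These norms increase with $\ell\ge0$, and $\|mm'\|_{(\ell)}\le\|m\|_{(\ell)}\|m'\|_{(\ell)}$. For signs $\iota,\iota'$ let
\[
\Phi_{\iota\iota'}(\xi,\zeta)=\Lambda(\xi+\zeta)-\iota\Lambda(\xi)-\iota'\Lambda(\zeta).
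\]
Normal forms rest on the following identity, valid for $m=iq/\Phi_{\iota\iota'}$:
\begin{equation}\label{NFid}
(\partial_t+i\Lambda)T_m(f,g)=-T_q(f,g)+T_m((\partial_t+i\iota\Lambda)f,g)+T_m(f,(\partial_t+i\iota'\Lambda)g).
\end{equation}

Fix $\nu\le\lambda$, and consider the region $|\xi|\lesssim\nu$, $\Lambda(\zeta)\approx\lambda$. For $k\ge1$, say that $m$ has \emph{type} $(A,k)$ if in this region
\[
|\partial_\xi^\alpha\partial_\zeta^\beta m|\lesssim A(k/\nu)^{|\alpha|}(k/\lambda)^{|\beta|},\qquad|\alpha|+|\beta|\le4.
\]

\begin{lemma}\label{symbol}
Let $\psi$ be a cutoff of type $(1,1)$ supported in the region.

(i) If $m$ has type $(A,k)$, then $\|\psi m\|_{(\lambda/k)}\lesssim Ak^2$.

(ii) $\|\psi/\Phi_{\iota\iota'}\|_{(\lambda/\nu)}\lesssim\nu^3$.

(iii) If $\Lambda(\xi)\le\Lambda(\zeta)/2$ on $\supp\psi$, then $\|\psi/\Phi_{\iota-}\|_{(0)}\lesssim\nu^2/\lambda$.
\end{lemma}
\begin{proof}
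(i) In the variables $(k\xi/\nu,k\zeta/\lambda)$, the symbol $\psi m$ has $H^4(\R^4)$ norm $O(Ak^2)$. Use the Cauchy--Schwarz inequality and $(1+|\cdot|)^{-3}\in L^2(\R^4)$.

(ii) Rationalizing twice gives
\[
\frac1{\Phi_{\iota\iota'}}=-\frac{\big(\Lambda(\xi+\zeta)+\iota\Lambda(\xi)+\iota'\Lambda(\zeta)\big)\big(2\xi\cdot\zeta-1+2\iota\iota'\Lambda(\xi)\Lambda(\zeta)\big)}{\mathcal D},
\]
where $\mathcal D=3+4(|\xi|^2+|\zeta|^2+\xi\cdot\zeta)+4(\xi\wedge\zeta)^2$. The factors in the numerator have types $(\lambda,\nu)$ and $(\nu\lambda,\nu)$. Since $\mathcal D\approx\lambda^2+(\xi\wedge\zeta)^2$, differentiation gives $|\partial_\xi^\alpha\partial_\zeta^\beta\mathcal D|\lesssim(\nu/\lambda)^{|\beta|}\mathcal D$. Thus $1/\mathcal D$ has type $(\lambda^{-2},\nu)$, and $1/\Phi_{\iota\iota'}$ has type $(\nu,\nu)$. Apply (i).

(iii) Now $\Phi_{\iota-}\approx\lambda$, so its reciprocal has type $(1/\lambda,\nu)$ on $\supp\psi$.
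\end{proof}

\begin{definition}
We write $f\prec A\,g_1\cdot g_2$ if there is a positive measure $\pi$ of mass $O(A)$, independent of $(t,x)$, such that
\[
|f(t,x)|\le\int|g_1(t,x-y)||g_2(t,x-z)|\,d\pi(y,z).
\]
The same notation is used with one or three factors.
\end{definition}

Such bounds can be added and substituted into each other, and $T_m(f,g)\prec\|m\|_{(0)}f\cdot g$. Since $2ab\le a^2+b^2$, a pair of factors $F^{1/2}\cdot F^{1/2}$ can be replaced by the single factor $F$. We will often use $|w_\nu|\le\nu^{-11/2}F^{1/2}$.

\begin{lemma}\label{basic}
(i) With $\mu'$ ranging over $[\mu/8,8\mu]$,
\begin{equation}\label{Fmu}
F_\mu\lesssim\mu^{13}\sum_{\mu'}\Omega*|w_{\mu'}|^2,\qquad
\|F_\mu\|_{L^2_{t,x}}\lesssim\mu^{11}\sum_{\mu'}\|w_{\mu'}\|_{L^4_{t,x}}^2.
\end{equation}
Consequently $F\lesssim\ep_1^2$ and $\|F\|_{L^2_{t,x}}\lesssim\cB$.

(ii) If $W\prec e_\lambda$, $\cQ\prec F^{1/2}\cdot e_\lambda$ and $\cC\prec F\cdot e_\lambda$, then $\cQ\prec\ep_1e_\lambda$ and
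\[
\|\cQ\|_{L^2_{t,x}}\lesssim\lambda^{-N}b_\lambda,\qquad
\|\cC W\|_{L^1_{t,x}}\lesssim\lambda^{-2N}b_\lambda^2,\qquad
\|\cC\|_{L^{4/3}_{t,x}}\lesssim\lambda^{-N}\cB^{3/2}.
\]

(iii) For $f,g\in\{\rho,\sigma,v_1,v_2\}$ we have $P_\lambda(fg)\prec F^{1/2}\cdot e_\lambda$ and $P_\lambda(fg)\prec\lambda^{-11/2}F$. Also $\cN_\lambda\prec\lambda^{-9/2}F$ for all $\lambda$, and $\cN_\lambda\prec\lambda F^{1/2}\cdot e_\lambda$ for $\lambda\ge2$.
\end{lemma}
\begin{proof}
(i) The identity $w_\mu=P_{\le2\mu}w_\mu$ and the Cauchy--Schwarz inequality give $|w_\mu|^2\lesssim\mu^2\,\Omega*|w_\mu|^2$. Next, split $P_1\Pi$ into pieces at frequency $1/r$, with $r\ge1$ dyadic. Only $r\le R$ contribute, and each piece has kernel $O(r^{-2}(1+\|x\|/r)^{-3})$ on $\T_R$. So the kernel of $P_1\Pi$ is $O(\Omega)$. Only the terms $\rho_\mu v_{\mu'}$ contribute to $P_1(\rho_\mu v)$, and $\Pi$ is bounded on $L^2$. This proves \eqref{Fmu}. To sum in $\mu$, use $\|w_\mu\|_2\lesssim\mu^{-N}\ep_1$ and $\|w_\mu\|_{L^4_{t,x}}^2\le\mu^{-N-11/2}b_\mu$.

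(ii) Use Minkowski's and H\"older's inequalities and the definition of $b_\lambda$. For the last bound, put one factor $F^{1/2}$ in $L^4_{t,x}$.

(iii) In a nonzero term $P_\lambda(f_\nu g_{\nu'})$, the larger frequency is $\gtrsim\lambda$. Bound the corresponding factor either by \eqref{env} or by $F^{1/2}$, and the other factor by $F^{1/2}$. For $\lambda\ge2$ the bounds on $\cN_\lambda$ follow, since $\Pi$ is then a smooth multiplier. For $\lambda=1$ use also $|P_1\Pi(\rho v)|\le F$.
\end{proof}

Put $\rho^+=\sigma^+=\frac12\Lambda^{-1}\nabla\cdot U$ and $v^+=\frac i2U$, and let $f^-=\overline{f^+}$. For $f\in\{\rho,\sigma,v_1,v_2\}$, the difference $f-f^+-f^-$ is either 0 or $-\sigma^2/4$, and
\begin{equation}\label{waves}
f_\nu^\pm\prec w_\nu,\qquad(\partial_t\pm i\Lambda)f_\nu^\pm\prec\cN_\nu.
\end{equation}

\begin{lemma}\label{NF}
Let $f,g\in\{\rho,\sigma,v_1,v_2\}$, $\nu\le\lambda$ and $\|q\|_{(0)}\lesssim1$. There is a quadratic expression $\cQ$ in $U(t)$ and $\bar U(t)$ such that
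\[
T_q(f_\nu,g_\lambda)+(\partial_t+i\Lambda)\cQ=\cC,\qquad
\cQ\prec\nu^{-5/2}F^{1/2}\cdot e_\lambda,\qquad
\cC\prec\lambda\nu^{-5/2}F\cdot e_\lambda.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{basic} (iii), replacing $\sigma$ by $\rho$ in either slot produces an error $\prec\nu^{-11/2}F\cdot e_\lambda$. Let $\cQ=\sum_{\iota,\iota'}T_{iq\psi/\Phi_{\iota\iota'}}(f_\nu^\iota,g_\lambda^{\iota'})$, where the cutoff $\psi$ equals 1 on the input frequencies. These symbols have norm $O(\nu^3)$, which gives the bound on $\cQ$.

By \eqref{waves} and Lemma \ref{basic} (iii), the last two terms of \eqref{NFid} are $\prec\nu^{-3/2}F\cdot e_\lambda$ and $\prec\lambda\nu^{-5/2}F\cdot e_\lambda$. When $\nu=\lambda=1$, estimate the second of them in the same way as the first.
\end{proof}

\section{Quartic energy estimates}\label{Ene}

\subsection{Defining the good unknown}
The variable $\sigma$ satisfies $\sigma_t+v\cdot\nabla\sigma+(1+\sigma/2)\nabla\cdot v=0$. Away from frequency zero, define
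\[
Z=\Lambda|\nabla|^{-1}\sigma-i|\nabla|^{-1}\nabla\cdot v.
\]
There we have $\sigma=|\nabla|\Lambda^{-1}\Re Z$ and $v=\nabla|\nabla|^{-1}\Im Z$. Moreover $(\partial_t+i\Lambda)Z=\cM$, where
\[
\cM=-\Lambda|\nabla|^{-1}\Big(v\cdot\nabla\sigma+\frac\sigma2\nabla\cdot v\Big)-\frac i4\Lambda^2|\nabla|^{-1}(\sigma^2)-\frac i2|\nabla|(|v|^2).
\]
Given $\lambda\ge2^{10}$, put $(c_0,c_1,c_2)=P_{\le2^{-10}\lambda}(\sigma/2,v_1,v_2)$ and $D_0=\Lambda$. Define the skew-symmetric operator
\[
\cL=\frac i2\sum_{j=0}^2(c_jD_j+D_jc_j).
\]
We have $c_j\prec F^{1/2}$ and $\nabla c_j\prec F^{1/2}$. If $g$ has frequencies $O(\lambda)$, then $D_jg\prec\lambda g$ and $\cL g\prec\lambda F^{1/2}\cdot g$.

\begin{proposition}\label{good}
Let $\lambda\ge2^{10}$ and $h\ge1$. Let $\chi$ be a smooth symbol supported in $\lambda/2\le|\zeta|\le2\lambda$, with
\begin{equation}\label{chi}
\int(1+\lambda|z|/h)^2|\check\chi(z)|\,dz\lesssim1.
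\end{equation}
There is a function $\cQ$, determined at each time by $U(t)$ and with Fourier support in $\mathcal A=\{\lambda/4\le|\zeta|\le4\lambda\}$, such that $W=\chi(D)Z+\cQ$ satisfies
\[
(\partial_t+i\Lambda+\cL)W=\cC,\qquad
\cQ\prec hF^{1/2}\cdot e_\lambda,\qquad
\cC\prec h^2F\cdot e_\lambda.
\]
In particular $W\prec he_\lambda$.
\end{proposition}
\begin{proof}
Put $Z^+=(P_{\le8\lambda}-P_{\le\lambda/16})Z$ and $Z^-=\overline{Z^+}$, so that $Z^\pm\prec e_\lambda$. Unlabeled sums run over $\nu\le2^{-10}\lambda$, $f\in\{\sigma,v_1,v_2\}$ and the signs. Their symbols are smoothly cut off to $|\xi|\le4\nu$ and $\lambda/32\le|\zeta|\le32\lambda$.

{\bf Step 1: paralinearization.} Split each factor in $\cM$ into its projection $P_{\le2^{-10}\lambda}$ and the rest. Products of two low factors do not reach $\mathcal A$. In the mixed products, the high factor can be expressed through $Z^\pm$. If the low factors were constants $\sigma',v'$, the mixed products would add up to
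\[
-v'\cdot\nabla\Re Z+\frac{\sigma'}2\Lambda\Im Z-\frac{i\sigma'}2\Lambda\Re Z-iv'\cdot\nabla\Im Z
=-v'\cdot\nabla Z-\frac{i\sigma'}2\Lambda Z.
\]
So their symbols agree with those of $-\cL Z^+$ at $\xi=0$. All these symbols have derivatives of order $k$ of size $O(\lambda^{1-k})$, and therefore the differences $r$ have type $(\nu,1)$. At frequencies in $\mathcal A$ we obtain
\begin{equation}\label{para}
\cM+\cL Z^+=\mathcal R:=\sum T_r(f_\nu,Z^{\iota'})+\cM^{hh},\qquad\|r\|_{(\lambda)}\lesssim\nu.
\end{equation}
Here $\cM^{hh}$ collects the products of two high factors, localized to output frequencies $\approx\lambda$. It is a sum over $2^{-10}\lambda<\nu\le\nu'$ of $O(1)$ terms $\nu'T_q(f_\nu,g_{\nu'})$ with $\|q\|_{(0)}\lesssim1$. Hence $\mathcal R\prec F^{1/2}\cdot e_\lambda$.

It follows that
\[
(\partial_t+i\Lambda+\cL)\chi(D)Z=\chi(D)\mathcal R+[\cL,\chi(D)]Z^+
=\sum T_q(f_\nu,Z^{\iota'})+\chi(D)\cM^{hh}.
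\]
In the last sum, each $q$ is a combination of $\chi(\xi+\zeta)r$ and of the localized symbols
\[
(D_j(\zeta)+D_j(\xi+\zeta))\int_0^1\xi\cdot\nabla\chi(\zeta+s\xi)\,ds.
\]
The symbol $\chi(\zeta+s\xi)$ corresponds to the measure $\check\chi(z)\,dz$ on the plane $y=sz$. So \eqref{chi} gives $\|\chi(\xi+\zeta)\|_{(\lambda/h)}\lesssim1$ and $\|\nabla\chi(\zeta+s\xi)\|_{(\lambda/h)}\lesssim h/\lambda$. Therefore $\|q\|_{(\lambda/h)}\lesssim h\nu$. On the support of $q$, both $\zeta$ and $\xi+\zeta$ lie in $\mathcal A$.

{\bf Step 2: the correction.} Apply Lemma \ref{NF} to each term of $\cM^{hh}$, apply $\chi(D)$, and sum using \eqref{env}. We get a correction $\cQ^{hh}\prec\lambda^{-3/2}F^{1/2}\cdot e_\lambda$ with
\[
\chi(D)\cM^{hh}+(\partial_t+i\Lambda+\cL)\cQ^{hh}\prec\lambda^{-1/2}F\cdot e_\lambda.
\]
Define
\[
\cQ=\cQ^{hh}+\sum T_m(f_\nu^\iota,Z^{\iota'}),\qquad m=iq/\Phi_{\iota\iota'}.
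\]
Lemma \ref{symbol} gives
\begin{equation}\label{mbound}
\|m\|_{(\lambda/(h\nu))}\lesssim h\nu^4,\qquad\text{and}\qquad
\|m\|_{(0)}\lesssim h\nu^3/\lambda\quad\text{if }\iota'=-.
\end{equation}
The bound on $\cQ$ follows by summing $h\nu^{4-11/2}$.

{\bf Step 3: the cubic terms.} By \eqref{NFid} and \eqref{para}, the terms still to be estimated are
\begin{gather}
T_q((\sigma^2)_\nu,Z^{\iota'}),\qquad T_m((\partial_t+i\iota\Lambda)f_\nu^\iota,Z^{\iota'}),\qquad T_m(f_\nu^\iota,\mathcal R^{\iota'}),\label{easy}\\
\cL T_m(f_\nu^\iota,Z^{\iota'})-T_m(f_\nu^\iota,(\cL Z^+)^{\iota'}).\label{hard}
\end{gather}
In the second slot, the sign $-$ denotes complex conjugation. By \eqref{waves}, \eqref{mbound} and Lemma \ref{basic} (iii), the terms in \eqref{easy} are $\prec h\nu^{-1/2}F\cdot e_\lambda$. If $\iota'=-$, the second bound in \eqref{mbound} gives the same estimate for each term of \eqref{hard}.

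If $\iota'=+$, then \eqref{hard} equals $[\cL,S]Z^+$, where $S=T_m(f_\nu^\iota,\cdot)$. The commutator $[D_j,S]$ has symbol $(D_j(\xi+\zeta)-D_j(\zeta))m$, whose norm is $O(h\nu^5)$. Also
\[
[c_j,S]g(x)=\iint_0^1f_\nu^\iota(x-y)\,z\cdot\nabla c_j(x-sz)\,g(x-z)\,ds\,d\check m(y,z),
\]
and $\int|z|\,d|\check m|\lesssim h^2\nu^5/\lambda$ by \eqref{mbound}. Thus
\[
[D_j,S]g\prec h\nu^{-1/2}F^{1/2}\cdot g,\qquad
[c_j,S]g\prec h^2\nu^{-1/2}\lambda^{-1}F\cdot g.
\]
Leibniz's rule for commutators gives $[\cL,S]Z^+\prec h^2\nu^{-1/2}F\cdot e_\lambda$. All these bounds are summable in $\nu$.
\end{proof}

\subsection{Bounding the quartic energy}
For $\lambda\ge2^{10}$, let $W^{(\lambda)}$ be the unknown of Proposition \ref{good} with $\chi(D)=P_\lambda$ and $h=1$.

\begin{proof}[Proof of Proposition \ref{energy}]
Put
\[
\mathcal E=\mathcal H+\sum_{\lambda\ge2^{10}}\lambda^{2N}\|W^{(\lambda)}\|_2^2.
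\]
We have $\mathcal H\approx\|U\|_2^2$. The norms $\|W^{(\lambda)}\|_2$ and $\|U_\lambda\|_2$ differ by $O(\|\cQ\|_2+\|(\sigma^2)_\lambda\|_2)$, which is $O(\ep_1\|e_\lambda\|_2)$. So $\mathcal E\approx\|U\|_{H^N}^2$ by \eqref{env}.

The energy $\mathcal H$ is conserved, and $\frac d{dt}\|W^{(\lambda)}\|_2^2=2\Re\langle\cC,W^{(\lambda)}\rangle$ by skew-symmetry. By Lemma \ref{basic} (ii), the integral of this derivative over $I$ is $O(\lambda^{-2N}b_\lambda^2)$.
\end{proof}

\subsection{Weighted energy estimates}
We now bound the high frequencies against any weight whose integrals along rays are bounded.

\begin{proposition}\label{weighted}
Let $0<\theta\le1/2$. Let $H\ge0$ be continuous on $I\times\T_R$ and uniformly Lipschitz in $x$, with
\[
H(t,x+y)\le(1+|y|)^2H(t,x),\qquad\|H\|_{L^\infty_{t,x}}+[H]_\theta\le M.
\]
There is a constant $C_1$, depending only on $N$, such that for $\lambda\ge C_1/\theta$,
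\[
\iint H|w_\lambda|^2\,dx\,dt\lesssim M\theta^{-6}E_\lambda^2,\qquad
E_\lambda=\|e_\lambda(t_0)\|_2+\lambda^{-N}b_\lambda.
\]
\end{proposition}
\begin{proof}
Normalize $M=1$, and put $h=C_1/\theta\le\lambda$ with $C_1\ge2^{10}$. Until $C_1$ is chosen, the constants do not depend on it.

Use an angular partition of unity to write $P_\lambda$ as a sum of $O(h)$ multipliers $\chi(D)$, supported in sectors of aperture $1/h$. Fix one of them, and use coordinates in which its sector is centered at $(1,0)$. Then $\chi$ is a bump function adapted to a $\lambda\times(\lambda/h)$ rectangle, so \eqref{chi} holds. Let $W=u+\cQ$, with $u=\chi(D)Z$, be given by Proposition \ref{good}.

{\bf Step 1: the weight.} Define
\[
a_0(t,x)=\sup_\gamma\int_t^{t_1}H(s,\gamma(s))\,ds,
\]
where $\gamma$ runs over the $\theta$-rays with direction $(1,0)$ and $\gamma(t)=x$. This is a function on $I\times\T_R$ with $0\le a_0\le1$. Translating rays shows that it is Lipschitz in $x$, and then in $t$. For every admissible constant velocity $b$ and small $\tau>0$, concatenation of rays gives
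\[
a_0(t,x)\ge\int_0^\tau H(t+s,x+sb)\,ds+a_0(t+\tau,x+\tau b).
\]
Let $\tau\to0$ at a point of differentiability and optimize in $b$. We find
\[
-(\partial_t+\partial_1)a_0\ge H+\theta^2|\partial_1a_0|+\theta|\partial_2a_0|\qquad\text{a.e.}
\]

Let $k$ be the convolution on $\R^2$ of $(1+|x|)^{-3}$ with a nonzero nonnegative Schwartz function having Fourier support in the unit disc. Then $k\approx(1+|x|)^{-3}$ and $|\nabla k|\lesssim k$. Put $a=k*a_0$, the convolution being over $\R^2$, and put $g=\min(1,-(\partial_t+\partial_1)a)$. The spatial frequencies of $a$ are at most 1, and
\begin{equation}\label{aprop}
\begin{gathered}
0\le a\lesssim1,\qquad|\nabla a|\lesssim1,\qquad
H+\theta^2|\partial_1a|+\theta|\partial_2a|\lesssim g\le1,\\
g(t,x+y)\lesssim(1+|y|)^3g(t,x).
\end{gathered}
\end{equation}
In particular $|\nabla a|\lesssim\theta^{-1}g^{1/2}$.

{\bf Step 2: commutators.} For a multiplier $m(D)$,
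\begin{equation}\label{comm}
[m(D),a]f(x)=\int\check m(z)\big(a(x-z)-a(x)\big)f(x-z)\,dz.
\end{equation}
In $[D_j,a]W$ we may truncate $D_j$ to $|\zeta|\approx\lambda$. Its kernel is then $O(\lambda^3(1+\lambda|z|)^{-10})$. So \eqref{aprop} and \eqref{comm} give
\begin{equation}\label{comm1}
\|[D_j,a]W\|_2\lesssim\theta^{-1}\|g^{1/2}W\|_2,\qquad j=0,1,2.
\end{equation}

Since $\lambda\ge h$, both $u$ and $au$ have frequencies in a rectangle $\zeta_1\approx\lambda$, $|\zeta_2|\lesssim\lambda/h$. There the symbol $\Lambda(\zeta)-\zeta_1=(1+\zeta_2^2)/(\Lambda(\zeta)+\zeta_1)$ agrees with $\lambda h^{-2}$ times an adapted bump function. Hence $[\Lambda-D_1,a]u=[m(D),a]u$, where
\[
|\check m(z)|\lesssim\lambda^3h^{-3}(1+\lambda|z_1|+\lambda|z_2|/h)^{-10}.
\]
By \eqref{aprop},
\[
|a(x-z)-a(x)|\lesssim(\theta^{-2}|z_1|+\theta^{-1}|z_2|)(1+|z|)^3g(x)^{1/2}g(x-z)^{1/2}.
\]
Integration in $z$ produces the factor $(\theta h)^{-2}+(\theta h)^{-1}$, so
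\begin{equation}\label{comm2}
|\langle[\Lambda-D_1,a]u,W\rangle|\lesssim C_1^{-1}\|g^{1/2}u\|_2\|g^{1/2}W\|_2.
\end{equation}

{\bf Step 3: the energy identity.} The operator $S=i[\Lambda-D_1,a]$ is symmetric. For almost every $t$,
\[
\frac d{dt}\int a|W|^2=\int(\partial_t+\partial_1)a\,|W|^2+\langle Su,W\rangle+\langle\cQ,SW\rangle
+\langle[\cL,a]W,W\rangle+2\Re\langle a\cC,W\rangle.
\]
We also have $|\langle[\cL,a]W,W\rangle|\le\sum_j\|[D_j,a]W\|_2\|c_jW\|_2$. Proposition \ref{good} and Lemma \ref{basic} (ii) give
\[
\|W(t_0)\|_2+\|\cQ\|_{L^2_{t,x}}+\|c_jW\|_{L^2_{t,x}}\lesssim hE_\lambda,\qquad
\|\cC W\|_{L^1_{t,x}}\lesssim h^3E_\lambda^2.
\]
Put $X=\|g^{1/2}W\|_{L^2_{t,x}}$, which is finite. Since $g\le1$, we have $\|g^{1/2}u\|_{L^2_{t,x}}\lesssim X+hE_\lambda$. Integrate the identity over $I$ and use \eqref{comm1} and \eqref{comm2}:
\[
X^2\lesssim h^3E_\lambda^2+C_1^{-1}(X+hE_\lambda)X+\theta^{-1}hE_\lambda X.
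\]
Choose $C_1$ large enough to absorb $C_1^{-1}X^2$. Then $X\lesssim h^2E_\lambda$, and so $\|H^{1/2}u\|_{L^2_{t,x}}\lesssim h^2E_\lambda$.

Summing over the sectors gives $\|H^{1/2}Z_\lambda\|_{L^2_{t,x}}\lesssim h^3E_\lambda$. The same holds for every translate of $H$. Finally, $w_\lambda$ is the sum of a function $\prec Z_\lambda$ and a function $\prec(\sigma^2)_\lambda$. The latter has $L^2_{t,x}$ norm $O(E_\lambda)$ by Lemma \ref{basic}.
\end{proof}

\section{Bilinear estimates for all $R$}\label{AllR}
In this section $|I|\le R^{4/3-\delta}$. We put $\ep_2=\ep_1+\cB(I)$ and $H_\mu=\Omega*|w_\mu|^2$.

\subsection{Bounding the low frequency factor}
For this factor we can afford to lose derivatives.

\begin{proposition}\label{low}
If $\ep_2\le1$, then
\[
\|w_\mu\|_{L^4_{t,x}}\lesssim\mu^{3-N}\ep_2,\qquad
\|H_\mu\|_{L^\infty_{t,x}}+[H_\mu]_{\kappa/\mu}\lesssim\mu^{10-2N}\ep_2^2.
\]
\end{proposition}
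\begin{proof}
Apply $P_\mu$ to \eqref{Ueq} and split the products into dyadic pieces. The higher input frequency is $\gtrsim\mu$, and the kernels of $P_\mu\Lambda$ and $P_\mu\nabla$ have mass $O(\mu)$. By Lemma \ref{NF} and \eqref{env}, there are $\cQ$ and $\cC$ with frequencies at most $2\mu$ such that
\begin{equation}\label{Veq}
V=U_\mu+\Pi\cQ,\quad(\partial_t+i\Lambda)V=\Pi\cC,\quad
\cQ\prec\mu F^{1/2}\cdot e_\mu,\quad\cC\prec\mu^2F\cdot e_\mu.
\end{equation}
The norm of $\Pi$ on $L^{4/3}(\T_R)$ is bounded uniformly in $R$, by scaling. Lemma \ref{basic} (ii) gives
\[
\|V(t_0)\|_2+\mu^{1/2}\|\Pi\cC\|_{L^{4/3}_{t,x}}\lesssim\mu^{5/2-N}\ep_2.
\]
Lemma \ref{inhom} now yields the asserted $L^4$ and ray bounds with $V$ in place of $w_\mu$.

Let $f$ be $\Pi\cQ$ or $(\sigma^2)_\mu$. Lemma \ref{basic} and Bernstein's inequality give $\|f\|_{L^2_{t,x}}+\|f\|_{L^\infty_{t,x}}\lesssim\mu^{2-N}\ep_2$. Since $[\Omega*|f|^2]_\theta\le\|f\|_{L^2_{t,x}}^2$, the function $f$ obeys both bounds too. Both norms are translation invariant, so the bounds pass to $U_\mu$, to $\rho_\mu\prec U_\mu$, and to $\sigma_\mu=\rho_\mu-(\sigma^2)_\mu/4$. Lastly, $H_\mu\le\|w_\mu\|_2^2$.
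\end{proof}

\subsection{Closing the bootstrap}
\begin{proof}[Proof of Proposition \ref{boot1}]
Assume first that $\ep_2\le1$. Fix $\mu$ and split the sum over $\lambda$ in \eqref{Bsum}.

{\bf Case 1:} $\lambda\ge8C_1\mu/\kappa$. Use the first bound in \eqref{Fmu}. Then apply Proposition \ref{weighted} to the translates of $H_{\mu'}$, with $\theta=\kappa/\mu'$ and with $M$ given by Proposition \ref{low}. Since $\sum_\lambda\lambda^{2N}E_\lambda^2\lesssim\ep_2^2$, these terms contribute
\[
\lesssim\mu^{13}\cdot\mu^{10-2N}\ep_2^2\cdot\mu^6\ep_2^2=\mu^{29-2N}\ep_2^4.
\]

{\bf Case 2:} $\lambda<8C_1\mu/\kappa$. By H\"older's inequality, \eqref{Fmu} and Proposition \ref{low}, these terms contribute
\[
\lesssim\sum_{\lambda\lesssim\mu}\lambda^{2N}\|F_\mu\|_{L^2_{t,x}}\|w_\lambda\|_{L^4_{t,x}}^2
\lesssim\mu^{23-2N}\ep_2^4.
\]

Both bounds are summable in $\mu$ because $N\ge15$. Thus
\[
\cB(I)\lesssim(\ep_1+\cB(I))^2\qquad\text{whenever }\ep_1+\cB(I)\le1,
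\]
and the same is true on subintervals. The quantity $\cB(J)^2$ is monotone and subadditive in $J$, and it is $O(|J|\ep_1^4)$ by Lemma \ref{basic} (i). So $\cB([t_0,t])$ is continuous in $t$ and vanishes at $t_0$. A continuity argument gives $\cB(I)\lesssim\ep_1^2$.
\end{proof}

\begin{proof}[Proof of scattering in Theorem \ref{Thm1} (ii)]
On the plane the preceding estimates hold on $[0,\infty)$. By \eqref{Veq} and \eqref{dual}, $e^{it\Lambda}V(t)$ converges in $L^2$.

Each $w_\nu$ lies in $L^4([0,\infty)\times\R^2)$, and $\partial_tw_\nu$ is bounded in $L^4(\R^2)$. Hence $\|w_\nu(t)\|_4\to0$, and then $\|F_\nu(t)\|_\infty\to0$ by Bernstein's inequality. By \eqref{Fmu} the series for $F$ converges uniformly, so $\|F(t)\|_\infty\to0$. It follows that $\|\cQ(t)\|_2\to0$ in \eqref{Veq}.

Thus $e^{it\Lambda}U_\mu(t)$ converges in $L^2$ for every $\mu$. The uniform $H^N$ bound gives convergence in $H^s$ for $s<N$.
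\end{proof}

\section{Bilinear estimates for small amplitudes}\label{Small}

\subsection{Counting resonant frequencies}
Let $\mathcal X$ be the set of $R\ge1$ for which
\[
|Q(R^2/4\pi^2)|<R^{-600}
\]
holds for some nonzero integer polynomial $Q$ of degree at most 4 with coefficients of size at most $R^{28}$. For $R\in[Y,2Y]$ there are $O(Y^{140})$ polynomials to consider. For each of them, the inequality places $R^2/4\pi^2$ within $Y^{-150}$ of a root. Hence $|\mathcal X\cap[Y,\infty)|\lesssim Y^{-10}$.

We use the theorem of Bombieri--Pila \cite{BP}: an absolutely irreducible plane curve of degree $d\ge2$ has $O_{d,\eta}(X^{1/d+\eta})$ integer points in a square of side $X\ge1$, for every $\eta>0$, uniformly in its coefficients.

\begin{lemma}\label{conic}
Let $R,\alpha,p$ be as in Proposition \ref{boot2}, and let $\mu\le R^{1/7}$. For any $P$ and $\tau$, the set
\[
S=\{\xi\in(2\pi\Z/R)^2:\ |\xi|\le2\mu,\ |\Lambda(\xi)+\Lambda(P-\xi)-\tau|\le R^{-p}\}
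\]
has $O(\mu R^{2-\alpha+\delta/2})$ elements.
\end{lemma}
\begin{proof}
We may assume that $R$ is large and $S$ is nonempty, so that $\tau\ge1$. Write $\xi=2\pi n/R$. Then $|n|\le X:=R\mu\le R^{8/7}$. Square the relation $\Lambda(P-\xi)=\tau-\Lambda(\xi)+O(R^{-p})$ and divide by $2\tau$. This gives
\begin{equation}\label{affine}
\Lambda(\xi)=l(\xi)+O(R^{-p})\ \text{ on }S,\qquad
l(\xi)=\frac{2P\cdot\xi+\tau^2-|P|^2}{2\tau}.
\end{equation}

No three points of $S$ are collinear. Indeed, along any line in the disc $|\xi|\le2\mu$, the function $\Lambda(\xi)+\Lambda(P-\xi)$ has second derivative $\gtrsim\mu^{-3}$. Three points of $S$ on the line would give a second divided difference of size $O(R^{2-p})$, a contradiction.

{\bf Case 1:} $p=10$. Regard $(R/2\pi)^2(1+|\xi|^2-l(\xi)^2)$ as a polynomial in $n$. It is $O(\mu R^{2-p})$ on $S$. Its quadratic part equals 1 at a unit vector orthogonal to $P$, so one of its quadratic coefficients has size at least $1/3$.

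For six points of $S$, form the determinant with rows $(1,n_1,n_2,n_1^2,n_1n_2,n_2^2)$. Replace the column belonging to that coefficient by the values of the polynomial. This shows that the determinant is $O(X^6\mu R^{2-p})=O(R^{-1})$. It is an integer, so it vanishes.

Thus the points $n$ lie on a curve of degree at most 2. If this is an absolutely irreducible conic, the Bombieri--Pila theorem gives $\#S\lesssim X^{(1+\delta)/2}\le\mu R^{(1+\delta)/2}$. Otherwise $S$ is covered by two lines, and $\#S\le4$.

{\bf Case 2:} $p=630$ and $R\notin\mathcal X$. Suppose four of the points, $n^1,\dots,n^4$, have distinct lengths. Cramer's rule gives nonzero integers $a_j=O(X^2)$ with $\sum a_j=0$ and $\sum a_jn^j=0$. Put $s_j(x)=a_j\sqrt{x+|n^j|^2}$ and
\[
Q(x)=\prod_{\pm,\pm,\pm}(s_1\pm s_2\pm s_3\pm s_4).
\]
The product is even in each $s_j$. So $Q$ is an integer polynomial of degree at most 4, and its coefficients are $O(X^{24})$, which is less than $R^{28}$. It is nonzero, because the analytic functions $s_j$ have distinct branch points and are therefore linearly independent.

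At $x=R^2/4\pi^2$, one factor is $O(X^2R^{1-p})$ by \eqref{affine}, and the other seven are $O(X^3)$. Hence $|Q(x)|\lesssim X^{23}R^{1-p}\le R^{-602}$, contrary to $R\notin\mathcal X$. So the points $n$ lie on at most three circles centered at the origin. The divisor bound for sums of two squares gives $\#S\lesssim R^{\delta/2}$.
\end{proof}

\subsection{Comparison with free waves}
\begin{proof}[Proof of Proposition \ref{boot2}]
Put $T=R^p$, so that $T^2\ep_1\le R^{-2}$. By \eqref{Bsum} and \eqref{Fmu},
\[
\cB^2\lesssim\log(2+R)\sum_\mu\mu^{13}J_\mu,\qquad
J_\mu=\sum_\lambda\lambda^{2N}\sup_y\iint|w_\mu(t,x+y)|^2|w_\lambda(t,x)|^2\,dx\,dt.
\]
Bernstein's inequality gives $J_\mu\lesssim T\mu^{2-2N}\ep_1^4$. So the terms with $\mu>R^{1/7}$ contribute $O(TR^{-2}\ep_1^4)$. It suffices to prove
\begin{equation}\label{Jmu}
J_\mu\lesssim\mu^{4-2N}TR^{-\alpha+\delta/2}\ep_1^4\qquad\text{for }\mu\le R^{1/7}.
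\end{equation}

{\bf Step 1: the first factor.} Let $u=e^{-i(t-t_0)\Lambda}U_\mu(t_0)$. We have $\|\cN_\mu\|_2+\|(\sigma^2)_\mu\|_2\lesssim\mu^{1-N}\ep_1^2$. By Duhamel's formula, $w_\mu$ is the sum of a function $\prec u$ and an error of size $O(T\mu^{2-N}\ep_1^2)$ in $L^\infty_{t,x}$. The error contributes $O(T^3\mu^{4-2N}\ep_1^6)$ to $J_\mu$, which is acceptable. By Minkowski's inequality and the supremum over $y$, we may replace $w_\mu$ by $u$.

{\bf Step 2: the second factor.} For $\lambda\ge2^{10}$ let $W=W^{(\lambda)}$. For smaller $\lambda$ let $W=U_\lambda$, $\cL=0$ and $\cC=\cN_\lambda$. In both cases
\[
(\partial_t+i\Lambda+\cL)W=\cC,\qquad\|W\|_2\lesssim\|e_\lambda\|_2,\qquad\|\cC\|_2\lesssim\ep_1\|e_\lambda\|_2.
\]
Moreover $w_\lambda$ is the sum of a function $\prec W$ and an error $\prec\ep_1e_\lambda$. The errors contribute $O(T\mu^{2-2N}\ep_1^6)$, so we may replace $w_\lambda$ by $W$.

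Let $W^0=e^{-i(t-t_0)\Lambda}W(t_0)$. We compare the densities of $W$ and $W^0$. We claim that for $t\in I$ and every lattice frequency $\xi$ with $|\xi|\le4\mu$,
\begin{equation}\label{density}
\Big|\int e^{i\xi\cdot x}\big(|W(t)|^2-|W^0(t)|^2\big)dx\Big|\lesssim\mu T\ep_1\int_I\|e_\lambda(s)\|_2^2\,ds.
\end{equation}
To prove this, put $S(s)=e^{i(t-s)\Lambda}e^{i\xi\cdot x}e^{-i(t-s)\Lambda}=e^{i\xi\cdot x}m(D)$, where
\[
m(\zeta)=e^{i(t-s)(\Lambda(\zeta+\xi)-\Lambda(\zeta))},\qquad|\nabla m(\zeta)|\lesssim\mu T/\Lambda(\zeta).
\]
Then
\[
\frac d{ds}\langle SW,W\rangle=\langle[\cL,S]W,W\rangle+O(\|\cC\|_2\|W\|_2).
\]
Expand $c_j=\sum_\eta\hat c_j(\eta)e^{i\eta\cdot x}$, and put $l_j(\zeta)=\frac i2(D_j(\zeta)+D_j(\zeta+\eta))$. The corresponding term of $[\cL,S]$ is $\hat c_j(\eta)e^{i(\xi+\eta)\cdot x}$ times the multiplier
\[
l_j(\zeta+\xi)m(\zeta)-l_j(\zeta)m(\zeta+\eta).
\]
For $\zeta\in\mathcal A$ and $|\eta|\le2^{-9}\lambda$, this multiplier is $O(\mu T(1+|\eta|))$. Also $\sum_\eta(1+|\eta|)|\hat c_j(\eta)|\lesssim\|c_j\|_{H^3}\lesssim\ep_1$. Integrating from $s=t_0$ to $s=t$ proves \eqref{density}.

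The Fourier coefficients of $|u(t,\cdot+y)|^2$ vanish for $|\xi|>4\mu$, and their $\ell^1$ norm is $O(\mu^{2-2N}\ep_1^2)$. By \eqref{density} and \eqref{env}, replacing $W$ by $W^0$ for all $\lambda$ costs $O(\mu^{3-2N}T^3\ep_1^5)$. This is acceptable because $T^2\ep_1\le R^{-2}$.

{\bf Step 3: free waves.} Lemmas \ref{count} and \ref{conic}, applied to each pair of components, give
\[
\iint|u(t,x+y)|^2|W^0(t,x)|^2\,dx\,dt\lesssim\mu TR^{-\alpha+\delta/2}\|U_\mu(t_0)\|_2^2\|e_\lambda(t_0)\|_2^2.
\]
Multiplying by $\lambda^{2N}$ and summing over $\lambda$ proves \eqref{Jmu}.
\end{proof}

\end{document}
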